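\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\SetArgSty{textrm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\MS}{\operatorname{MS}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\ES}{\textnormal{\textsc{EdgeSkip}}}
\newcommand{\TES}{\textnormal{\textsc{TolerantEdgeSkip}}}

\begin{document}

\title{A Short Proof of the Consistency--Robustness Tradeoff\\
for Weighted Scheduling Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit strategyproof makespan minimization on \(n\) unrelated machines when a prediction of the processing times is available.
Chan, Lin, and Wang recently introduced the \ES{} mechanism and bounded its robustness for every consistency level and every quality of the reference schedule.
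Their theorem gives a polynomial-time mechanism that is \(4\)-consistent and \((2n-2)\)-robust, and it gives the optimal tradeoff among job-wise weighted mechanisms.
Its proof charges rejected reassignments along a dependency forest, using path products and two inductions.

We give a short proof of the same theorem, for the same mechanism and with the same constants in all parameter ranges.
It uses no auxiliary graph and no induction.
When the charges of two machines overlap in a job, the speedup realized by that job cancels the charge of one of them.
The remaining charges are bounded by comparing the total loads of two schedules.
We also derive the error-tolerant guarantee from the same lemma, and we prove the matching lower bound for weighted mechanisms by a direct pigeonhole argument.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In scheduling on unrelated machines, \(m\) jobs must be distributed among \(n\) machines, and job \(j\) takes time \(p_{ij}\) on machine \(i\).
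The objective is the makespan, the largest total time assigned to one machine.
With known processing times, it can be approximated within a factor of two in polynomial time \cite{LST}.
Nisan and Ronen \cite{NR} considered the version in which each machine is an agent who knows its processing times privately and must be paid to reveal them.
They showed that giving every job to its fastest machine is a strategyproof \(n\)-approximation.
Christodoulou, Koutsoupias, and Kov\'acs \cite{CKK} proved that no deterministic strategyproof mechanism does better.

\paragraph{Learning-Augmented Strategyproof Scheduling.}
A prediction of the processing times offers a way around this barrier.
A mechanism is then judged by two approximation ratios: its \emph{consistency}, which applies when the prediction is exact, and its \emph{robustness}, which applies always.
Balkanski, Gkatzelis, and Tan \cite{BGT} obtained consistency \(6\) and robustness \(2n\) with \textsc{ScaledGreedy}.
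This mechanism computes a reference schedule from the prediction, greedily moves jobs to machines predicted to be faster, and turns the result into a weight for each machine--job pair.
Each job then goes to the machine whose weighted report is smallest.

Chan, Lin, and Wang \cite{CLW} modified the greedy phase so that a move is skipped whenever it would exceed the capacity of the receiving machine.
The resulting mechanism, \ES{}, achieves consistency \(4\) and robustness \(2n-2\) in polynomial time.
With an optimal reference schedule, it achieves consistency \(C\) and robustness \(\max\{n,(n-1)C/(C-1)\}\), which they showed to be best possible for job-wise weighted mechanisms.

The difficult part of their theorem is robustness.
A large weight on a pair \((i,j)\) means that job \(j\) did not fit into machine \(i\), and one would like to charge this weight to \(j\) and to the jobs that \(i\) had already accepted.
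But \(j\) may later be accepted by another machine and be charged a second time.
The proof in \cite{CLW} organizes these overlaps into a forest.
One induction bounds the products of weights along its paths, a second compares these products with the sum of the weights, and separate budget inequalities then bound the products at the leaves.
To our knowledge, this is the only previous proof.

\subsection{Our Contributions}

We show that the overlaps can be cancelled in one step.
The guarantees proved below are those of \cite{CLW}; our contribution is their proofs, which are self-contained.

\begin{itemize}
\item \textbf{A short analysis of \ES{} (Section~\ref{sec:upper}).}
We prove the main theorem of \cite{CLW} in full.
The weight of a rejected pair is the ratio \(a/v\) of the speedup that the pair offered to the speedup that its job eventually realized.
We replace this ratio by a difference, using
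\[
    \frac av-1\le(a-1)-(v-1)\qquad(a\ge v\ge1).
\]
If the job is also charged by a second machine, then \(v\) is at least the speedup which that machine rejected.
The negative term therefore cancels the positive term of the second machine.
The terms that survive belong to disjoint sets of jobs, and one comparison of total loads bounds their sum in all three parameter ranges of the theorem.

The argument gives slightly more: the robustness bound holds for the sum of all machine loads, and not only for the largest.
The guarantee for the error-tolerant variant also follows in a few lines.

\item \textbf{A direct lower bound (Section~\ref{sec:lower}).}
We reprove the matching lower bound for job-wise weighted mechanisms by finding \(n\) jobs that have their smallest weight on the same machine.
This replaces the averaging over bijections and the arithmetic--geometric mean inequality in \cite{CLW}.
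It also covers the range \(C\ge n\), for which \cite{CLW} invokes the theorem of \cite{CKK}.
\end{itemize}

\subsection{Additional Related Work}

Consistency and robustness were first studied for online algorithms \cite{LV,PSK} and were brought to mechanism design in \cite{ABGOT,XL}.
For scheduling, Xu and Lu \cite{XL} obtained constant consistency with robustness \(O(n^3)\).
Other work uses smaller predictions.
Christodoulou, Sgouritsa, and Vlachos \cite{CSV} showed that, given only a recommended allocation, the best robustness of a \(\beta\)-consistent weighted VCG mechanism is of order \(n^2/\beta\).
Cole, Gupta, and Jangir \cite{CGJ} achieved constant consistency and linear robustness from \(O(n+m)\) predicted values.

Our proofs retain several earlier ideas.
From \cite{CLW} we take the choice of one job per machine of an optimal schedule, the sets consisting of a rejected job and the jobs accepted before it, and the schedule obtained by reassigning these sets.
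The machines that survive our cancellation correspond to the leaves of their forest.
Bounding the makespan by the total load is standard \cite{NR,BGT}.
Our lower bound uses a variant of the anchor-job prediction of \cite{CLW}, and its pigeonhole step is in the spirit of the lower bound for additive mechanisms in \cite{NR}.

\section{Preliminaries}\label{sec:preliminaries}

Let \(N=[n]\), with \(n\ge2\), be the machines and let \(M=[m]\) be the jobs.
An instance is a matrix \(\mathbf p=(p_{ij})\) of positive processing times, and a schedule is a map \(x:M\to N\).
We write
\[
    L_i(\mathbf p,x)=\sum_{j:x(j)=i}p_{ij},\qquad
    \MS(\mathbf p,x)=\max_{i\in N}L_i(\mathbf p,x),\qquad
    \OPT(\mathbf p)=\min_x\MS(\mathbf p,x).
\]
The \emph{total load} of \(x\) is \(\sum_iL_i(\mathbf p,x)\).
Row \(i\) of \(\mathbf p\) is private to machine \(i\).
A mechanism maps reported rows to a schedule and payments, and a machine's utility is its payment minus its true load.
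The mechanism is \emph{strategyproof} if, whatever the others report, no machine gains by misreporting.

\paragraph{Predictions, consistency, and robustness.}
The mechanism also sees a public positive matrix \(\widehat{\mathbf p}\), the prediction, and must be strategyproof for each value of it.
It is \(C\)-\emph{consistent} if its makespan is at most \(C\cdot\OPT(\mathbf p)\) whenever \(\widehat{\mathbf p}=\mathbf p\).
It is \(R\)-\emph{robust} if its makespan is at most \(R\cdot\OPT(\mathbf p)\) for all \(\mathbf p\) and \(\widehat{\mathbf p}\).
The prediction error is \(\eta=\max_{i,j}\max\{p_{ij}/\widehat p_{ij},\,\widehat p_{ij}/p_{ij}\}\).

\paragraph{Reference schedules.}
For \(\kappa\ge1\), a \emph{\(\kappa\)-approximate reference schedule} is a schedule \(\widehat\sigma\), chosen from the prediction alone, with
\[
    T:=\MS(\widehat{\mathbf p},\widehat\sigma)\le\kappa\OPT(\widehat{\mathbf p}).
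\]
For \(\kappa=2\), one can be found in polynomial time \cite{LST}.
The \emph{speedup} of a pair \((i,j)\) is
\[
    s_{ij}=\frac{\widehat p_{\widehat\sigma(j),j}}{\widehat p_{ij}}.
\]

\paragraph{Job-wise weighted mechanisms.}
Such a mechanism fixes positive weights \(r_{ij}\) and a tie-breaking rule before it sees the reports.
It gives each job \(j\) to a machine with the smallest \emph{score} \(r_{ij}p_{ij}\).
If machine \(i\) wins \(j\), it is paid \(\theta_{ij}=\min_{k\ne i}r_{kj}p_{kj}/r_{ij}\), which does not depend on its own report.
Its utility is the sum of \(\theta_{ij}-p_{ij}\) over the jobs it wins.
A truthful report wins every job for which this term is positive and none for which it is negative.
Hence every job-wise weighted mechanism is strategyproof.

\section{Upper Bounds}\label{sec:upper}

We first recall \ES{} and state its guarantee.
We then prove the guarantee and extend it to the error-tolerant variant.

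\subsection{The EdgeSkip Mechanism}

Algorithm~\ref{alg:edge-skip} builds a \emph{target schedule} \(y\) from the prediction and then reads the weights off \(y\).
The counter \(I_i\) is the predicted load that has been moved into machine \(i\).
We refer to the condition \(I_i+\widehat p_{ij}\le\gamma T\) as the \emph{capacity test}.

\begin{algorithm}[ht]
\caption{\ES{} \cite{CLW}}\label{alg:edge-skip}
\KwIn{Prediction \(\widehat{\mathbf p}\), reference schedule \(\widehat\sigma\), parameter \(\gamma>0\), reports \(\mathbf p\)}
Start with \(y=\widehat\sigma\) and all counters \(I_i=0\)\;
\For{each pair \((i,j)\) with \(s_{ij}>1\), from largest to smallest speedup (ties in a fixed order)}{
    \If{job \(j\) has not yet moved and \(I_i+\widehat p_{ij}\le\gamma T\)}{
        move \(j\) into \(i\): set \(y(j)\leftarrow i\) and add \(\widehat p_{ij}\) to \(I_i\)\;
    }
}
Define the weights \(r_{ij}=\max\{1,\widehat p_{y(j),j}/\widehat p_{ij}\}\)\;
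Give each job \(j\) to a machine of smallest score \(r_{ij}p_{ij}\), preferring \(y(j)\) in ties\;
\end{algorithm}

\begin{theorem}[{\cite[Theorem~1]{CLW}}]\label{thm:main}
Let \(\widehat\sigma\) be any \(\kappa\)-approximate reference schedule, let \(C>\kappa\), and put \(\gamma=(C-\kappa)/\kappa\).
Then \ES{} is strategyproof, \(C\)-consistent, and \(R_\kappa(C)\)-robust, where
\[
    R_{\kappa}(C)=
    \begin{cases}
        \displaystyle \max\left\{n,\ n-1+\frac{\kappa n-1}{C-\kappa}\right\},
        &\kappa<C\le\kappa+1,\\[3mm]
        \displaystyle \max\left\{n,\ n-2+\frac{\kappa n}{C-\kappa}\right\},
        &\kappa+1<C\le2\kappa,\\[3mm]
        \displaystyle \max\left\{n,\ n-1+\frac{\kappa(n-1)}{C-\kappa}\right\},
        &C>2\kappa.
    \end{cases}
\]
\end{theorem}

The three ranges are \(\gamma\le1/\kappa\), \(1/\kappa<\gamma\le1\), and \(\gamma>1\), so the bound can be written as one formula:
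\begin{equation}\label{eq:R}
    R_\kappa(C)=n+\max\left\{0,\ \frac{n-\gamma-\mu}{\gamma}\right\},
    \qquad
    \mu=\min\bigl\{1,\ \max\{\gamma,1/\kappa\}\bigr\}.
\end{equation}
We prove it in this form.
When \(\kappa=1\) or \(\gamma=1\) we have \(\mu=1\), which gives the two main special cases.

\begin{corollary}\label{cor:main}
For every \(C>1\), \ES{} with an optimal reference schedule achieves consistency \(C\) and robustness \(\max\{n,(n-1)C/(C-1)\}\).
With \(\kappa=2\) and \(\gamma=1\), it achieves consistency \(4\) and robustness \(2n-2\) in polynomial time.
\end{corollary}

\subsection{Analysis of EdgeSkip}

Strategyproofness and consistency are immediate, as in \cite{CLW}.

\begin{lemma}\label{lem:basic}
\ES{} is strategyproof, and \(\MS(\widehat{\mathbf p},y)\le C\cdot\OPT(\widehat{\mathbf p})\).
It outputs \(y\) when \(\mathbf p=\widehat{\mathbf p}\), and is therefore \(C\)-consistent.
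\end{lemma}

\begin{proof}
The mechanism is job-wise weighted, hence strategyproof.
In \(y\), each machine keeps predicted load at most \(T\) from \(\widehat\sigma\) and receives at most \(\gamma T\) more.
The sum is at most \((1+\gamma)\kappa\OPT(\widehat{\mathbf p})=C\cdot\OPT(\widehat{\mathbf p})\).
If \(\mathbf p=\widehat{\mathbf p}\), the score of \(i\) for \(j\) is \(\max\{\widehat p_{ij},\widehat p_{y(j),j}\}\), and \(y(j)\) minimizes it.
\end{proof}

Robustness rests on the next lemma.
Let \(v_j=s_{y(j),j}\ge1\) be the speedup that job \(j\) realizes in the target schedule, so that
\[
    r_{ij}=\max\{1,\ s_{ij}/v_j\}.
\]

\begin{lemma}[Weight bound]\label{lem:weights}
Let \(J_1,\dots,J_n\) be disjoint sets of jobs.
Put \(w_i=\max_{j\in J_i}r_{ij}\), with \(w_i=1\) if \(J_i\) is empty.
Then \(\sum_{i\in N}w_i\le R_\kappa(C)\).
\end{lemma}

\begin{proof}
Let \(K=\{i:w_i>1\}\).
If \(K\) is empty, the sum is \(n\), so assume that it is not.
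For \(i\in K\), pick \(j_i\in J_i\) with \(r_{ij_i}=w_i\) and put \(a_i=s_{ij_i}\).
The jobs \(j_i\) are distinct, and \(w_i=a_i/v_{j_i}\).

Since \(a_i>v_{j_i}\ge1\), the pair \((i,j_i)\) is scanned before the pair, if any, that moves \(j_i\).
It must therefore fail the capacity test.
Let \(A_i\) be the set of jobs moved into \(i\) before this failure, and let \(B_i=A_i\cup\{j_i\}\).
The failed test and the scanning order give
\begin{equation}\label{eq:block}
    \sum_{j\in B_i}\widehat p_{ij}>\gamma T
    \qquad\text{and}\qquad
    s_{ij}\ge a_i>1\quad\text{for all }j\in B_i.
\end{equation}
A job moves at most once, so the sets \(A_i\) are disjoint, and \(v_j=s_{ij}\ge a_i\) for \(j\in A_i\).

\smallskip\noindent\emph{Cancelling the overlaps.}
Let \(S\) consist of those \(i\in K\) for which \(A_i\) contains none of the jobs \(j_k\), \(k\in K\).
The sets \(B_i\), \(i\in S\), are then disjoint.
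For each \(i\in K\setminus S\), the set \(A_i\) contains a job \(j_k\), which has \(v_{j_k}\ge a_i\), and different \(i\) give different jobs.
Hence \(\sum_{k\in K}(v_{j_k}-1)\ge\sum_{i\in K\setminus S}(a_i-1)\).
Since \(w_i-1=(a_i-v_{j_i})/v_{j_i}\le a_i-v_{j_i}\), we obtain
\begin{equation}\label{eq:cancel}
    \sum_{i\in K}(w_i-1)
    \le\sum_{i\in K}(a_i-1)-\sum_{k\in K}(v_{j_k}-1)
    \le\sum_{i\in S}(a_i-1).
\end{equation}
The left side is positive, so \(S\) is nonempty.

\smallskip\noindent\emph{Comparing total loads.}
Start from \(\widehat\sigma\) and, for each \(i\in S\), reassign all of \(B_i\) to machine \(i\).
Let \(\Delta\) be the resulting decrease in total predicted load.
A job \(j\in B_i\) saves \((s_{ij}-1)\widehat p_{ij}\), so \eqref{eq:block} and \eqref{eq:cancel} give
\begin{equation}\label{eq:saving}
    \Delta\ge\gamma T\sum_{i\in S}(a_i-1)\ge\gamma T\sum_{i\in K}(w_i-1).
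\end{equation}
On the other hand, \(\Delta\le(n-\gamma-\mu)T\):
\begin{itemize}
\item If \(S=\{i\}\), the jobs of \(B_i\) come from the other \(n-1\) machines, because \(s_{ij}>1\).
They took time at most \((n-1)T\) there and now take more than \(\gamma T\).
So \(\Delta\le(n-\gamma-1)T\).
\item If \(|S|\ge2\), two loads of the new schedule exceed \(\gamma T\), and its largest load is at least \(\OPT(\widehat{\mathbf p})\ge T/\kappa\).
The total load was at most \(nT\), so \(\Delta\le(n-\gamma-\max\{\gamma,1/\kappa\})T\).
\end{itemize}
Together with \eqref{eq:saving}, this gives \(\sum_{i\in N}(w_i-1)\le(n-\gamma-\mu)/\gamma\), and \eqref{eq:R} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic}, only robustness remains.
Let \(x\) be the output on reports \(\mathbf p\), and let \(J_i\) be the set of jobs on machine \(i\) in an optimal schedule for \(\mathbf p\).
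All weights are at least one and \(x\) minimizes each score.
So every \(j\in J_i\) satisfies
\[
    p_{x(j),j}\le r_{x(j),j}\,p_{x(j),j}\le r_{ij}p_{ij}\le w_ip_{ij}.
\]
Summing over all jobs and applying Lemma~\ref{lem:weights},
\[
    \MS(\mathbf p,x)\le\sum_{j\in M}p_{x(j),j}
    \le\sum_{i\in N}w_i\sum_{j\in J_i}p_{ij}
    \le R_\kappa(C)\OPT(\mathbf p).\qedhere
\]
\end{proof}

\subsection{Error-Dependent Guarantees}

Given a tolerance \(\bar\eta\ge1\), the mechanism \TES{} of \cite{CLW} lowers the weight of each target machine from \(1\) to \(\bar\eta^{-2}\), following \cite{BGT}.
All other weights and the tie-breaking rule are unchanged.
The new weights \(\widetilde r_{ij}\) thus satisfy \(\bar\eta^{-2}\le\widetilde r_{ij}\le r_{ij}\).

\begin{theorem}[{\cite[Theorem~2]{CLW}}]\label{thm:tolerant}
With the parameters of Theorem~\ref{thm:main}, \TES{} is strategyproof and \(\bigl(1+\bar\eta^2(R_\kappa(C)-1)\bigr)\)-robust.
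When the prediction error satisfies \(\eta\le\bar\eta\), its makespan is at most \(C\eta^2\OPT(\mathbf p)\).
\end{theorem}

\begin{proof}
The mechanism is job-wise weighted, hence strategyproof.
Suppose that \(\eta\le\bar\eta\).
For each job \(j\), the score of \(y(j)\) is at most \(\widehat p_{y(j),j}/\eta\), while any other machine \(i\) has score at least \(r_{ij}\widehat p_{ij}/\eta\ge\widehat p_{y(j),j}/\eta\).
The output is therefore \(y\), and Lemma~\ref{lem:basic} gives
\[
    \MS(\mathbf p,y)\le\eta\MS(\widehat{\mathbf p},y)\le C\eta\OPT(\widehat{\mathbf p})\le C\eta^2\OPT(\mathbf p).
\]

For arbitrary \(\eta\), take \(J_i\) and \(w_i\) as in the proof of Theorem~\ref{thm:main}, and fix a machine \(h\).
The jobs of \(J_h\) contribute at most \(\OPT(\mathbf p)\) to its load.
Any job \(j\in J_i\) that \(h\) receives satisfies
\(p_{hj}\le\bar\eta^2\widetilde r_{hj}p_{hj}\le\bar\eta^2\widetilde r_{ij}p_{ij}\le\bar\eta^2w_ip_{ij}\).
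The load of \(h\) is thus at most \((1+\bar\eta^2\sum_{i\ne h}w_i)\OPT(\mathbf p)\).
Since \(w_h\ge1\), Lemma~\ref{lem:weights} gives \(\sum_{i\ne h}w_i\le R_\kappa(C)-1\).
\end{proof}

\section{A Lower Bound for Job-Wise Weighted Mechanisms}\label{sec:lower}

We now show that the first guarantee in Corollary~\ref{cor:main} is optimal in its class.
As in \cite{CLW}, the mechanism is required to work for every number of jobs, and its running time is unrestricted.

\begin{theorem}[{\cite[Theorem~4]{CLW}}]\label{thm:lower}
If a job-wise weighted mechanism is \(C\)-consistent and \(R\)-robust with \(C>1\), then \(R\ge\max\{n,(n-1)C/(C-1)\}\).
No \(1\)-consistent job-wise weighted mechanism has finite robustness.
\end{theorem}

\begin{proof}
Let \(C\ge1\), and fix \(\lambda>0\) with \(\lambda(C-1)<n-1\).
It suffices to prove \(R\ge n-1+\max\{1,\lambda\}\), since \(\lambda\) can approach \((n-1)/(C-1)\) when \(C>1\) and is arbitrary when \(C=1\).

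Choose an integer \(k\) with \((n-1-\lambda(C-1))k\ge n^2\), and consider the following prediction.
An anchor job takes time \(1\) on machine \(1\) and \(C+1\) elsewhere.
Each of \((n-1)k\) regular jobs takes time \(1/(\lambda k)\) on machine \(1\) and \(1/k\) elsewhere.
Placing the anchor on machine \(1\) and \(k\) regular jobs on every other machine shows that \(\OPT(\widehat{\mathbf p})\le1\).
Let \((r_{ij})\) be the weights that the mechanism selects for this prediction.

On reports \(\widehat{\mathbf p}\), consistency forces the anchor onto machine \(1\), which then has room for at most \(\lambda(C-1)k\) regular jobs.
So at least \(n^2\) regular jobs go elsewhere.
Comparing scores, each such job \(j\) satisfies \(r_{1j}\ge\lambda\min_ir_{ij}\).
By the pigeonhole principle, \(n\) of them, say \(j_1,\dots,j_n\), attain their minimum weight on a common machine \(g\).
The ratios \(q_i=r_{ij_i}/r_{gj_i}\) are then all at least \(1\), and \(q_1\ge\lambda\).

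Keep the prediction, fix \(\varepsilon>0\), and let the true processing times be
\[
    p_{gj_i}=q_i,
    \qquad
    p_{hj_i}=(1+\varepsilon)\frac{r_{ij_i}}{r_{hj_i}}\quad(h\ne g),
\]
with all remaining jobs taking time \(\varepsilon/m\) on every machine.
For job \(j_i\), machine \(g\) has score \(r_{ij_i}\) and every other machine has score \((1+\varepsilon)r_{ij_i}\).
Thus \(g\) wins all \(n\) jobs, and its load is at least \(\sum_iq_i\ge n-1+\max\{1,\lambda\}\).
Since \(p_{ij_i}\le1+\varepsilon\) for every \(i\), placing \(j_i\) on machine \(i\) shows that \(\OPT(\mathbf p)\le1+2\varepsilon\).
Letting \(\varepsilon\to0\) proves the claim.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The robustness of \ES{} follows from one cancellation and one comparison of total loads.
Combined with a pigeonhole argument, this gives a short and self-contained derivation of the optimal consistency--robustness tradeoff for job-wise weighted mechanisms.

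Our arguments do not address arbitrary deterministic strategyproof mechanisms, for which Chan, Lin, and Wang \cite{CLW} proved the weaker lower bound \(\max\{n,C/(C-1)\}\).
To our knowledge, their questions of closing this gap and of finding the best polynomial-time tradeoff remain open.

\end{document}
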